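\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dscr}{\mathscr D}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\title[Remarkable poles on singular varieties]{Remarkable poles of ideals on singular varieties and their multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
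We prove the strong monodromy conjecture for the remarkable poles of any ideal on a normal variety with boundary, provided the pair is klt away from the zeros of the ideal. The result includes multiplicities: along each arithmetic progression of contact orders, the dominant pole of the motivic zeta function is a root of the Bernstein--Sato polynomial, of multiplicity at least its order. We deduce this from a general criterion, by which every linear piece of a mixed log canonical threshold determines a root.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a normal complex variety of dimension $n$, let $\Delta$ be a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier, and let $\fa\subset\OO_X$ be a nonzero proper ideal. Our questions are local, so we take $X$ affine and $K_X+\Delta\sim_\Q0$. By a \emph{multivalued form} we mean a root of a rational pluricanonical form. Fix such a form $\omega$ with divisor $-\Delta$.

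A \emph{log resolution} is a projective birational morphism $\mu:Y\to X$ with $Y$ smooth, together with a simple normal crossings divisor $\sum_iE_i$, such that
\[
 \fa\OO_Y=\OO_Y\Bigl(-\sum_iN_iE_i\Bigr),\qquad \dv_Y(\omega)=\sum_i(\nu_i-1)E_i .
\]
The numbers $N_E$ and $\nu_E$ are defined in the same way for any prime divisor $E$ over $X$. If $N_E>0$, the \emph{slope} of $E$ is $\nu_E/N_E$. We assume throughout that $(X,\Delta)$ is klt away from the zeros of $\fa$, that is,
\begin{equation}\label{eq:standing}
 \nu_E>0\quad\text{whenever }N_E=0 .
\end{equation}
Nothing is assumed about the singularities along the zeros of $\fa$. Condition \eqref{eq:standing} is the convergence condition for the motivic zeta function
\begin{equation}\label{eq:zeta}
 Z_\fa(T)=\sum_I[E_I^\circ]\prod_{i\in I}\frac{(\LL-1)\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}},
 \qquad E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i .
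\end{equation}
By the change of variables formula it does not depend on $\mu$; see \cite{Vey}. For smooth $X$ and $\Delta=0$, the strong monodromy conjecture says that each pole of $Z_\fa(\LL^{-s})$ is a root of the Bernstein--Sato polynomial $b_\fa(s)$. Its refined form also bounds the order of the pole by the multiplicity of the root.

Fix an integer $d\ge1$. Call $I$, and each point of $E_I^\circ$, \emph{$d$-admissible} if $E_I^\circ\ne\varnothing$ and $\gcd_{i\in I}N_i$ is nonzero and divides $d$. Let ${}^{(d)}\lct(\fa)$ be the least slope of a divisor indexed by an element of a $d$-admissible set, or $+\infty$ if there is no such set. Let $\kappa_d$ be the largest number of divisors of this slope in one $d$-admissible set. The finite values of ${}^{(d)}\lct(\fa)$ are the \emph{remarkable numbers}. The pair $({}^{(d)}\lct(\fa),\kappa_d)$ gives the position and the order of the dominant pole of the part of $Z_\fa(T)$ with exponents congruent to $d$ modulo a sufficiently divisible integer (Lemma~\ref{lem:growth}).

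For a function on a smooth variety, remarkable numbers were introduced and shown to give poles by Budur, de Lorenzo Poza, Shi, and Zuo \cite{BDPSZ}. Budur, Shi, and Zuo then proved that they give Bernstein--Sato roots \cite[Theorem~1.1]{BSZ}. We extend that theorem to all ideals and to singular pairs, and we add the multiplicities.

\begin{theorem}\label{thm:main}
Suppose that $\Delta$ is effective and that $\alpha={}^{(d)}\lct(\fa)$ is finite. Then $-\alpha$ is a pole of $Z_\fa(\LL^{-s})$ of order at least $\kappa_d$, and
\[
 (s+\alpha)^{\kappa_d}\ \text{ divides }\ b_\fa(s).
\]
\end{theorem}

The polynomial $b_\fa$ is defined as follows. Embed $X$ as a closed subvariety of $\A^N$, choose generators $f_1,\dots,f_r$ of $\fa$, and let $X^\circ\subset X\setminus\Supp\Delta$ be a smooth dense affine open. Take the direct image of the right $\Dscr$-module $\OO_{X^\circ}\omega$ under the graph map $X^\circ\to\A^N\times\A^r$, and let $\varpi$ be its section defined by $\omega$. Write $t_1,\dots,t_r$ for the coordinates on $\A^r$. Then $b_\fa$ is the monic polynomial of least degree admitting a relation
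\begin{equation}\label{eq:bernstein}
 \varpi\cdot b_\fa\Bigl(\sum_lt_l\partial_{t_l}\Bigr)
 =\varpi\cdot\sum_{|\beta|>|\gamma|}P_{\beta,\gamma}\,t^\beta\partial_t^\gamma,
 \qquad P_{\beta,\gamma}\in\Dscr(\A^N),
\end{equation}
with a finite sum on the right. Such a relation exists by holonomicity. Suppose $\Delta=0$. If $X$ is smooth, this is the polynomial of Budur, Musta\c t\u a, and Saito \cite{BMS}, and the classical one when $\fa$ is principal. If $X$ is Gorenstein with rational singularities, it is the polynomial of Dirks \cite{Dir,DP}.

Earlier results for ideals and for singular varieties relate roots to jumping numbers \cite{BMS,Dir}, but remarkable numbers need not be jumping numbers \cite{BDPSZ}. The bound on multiplicities is known for plane curves \cite{Loe,Bla}. For a function on a smooth variety, Theorem~\ref{thm:main} gives the refined conjecture for every pole of the top-dimension zeta function of \cite{BDPSZ}; see Remark~\ref{rem:td}.

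We do not prove the full conjecture. We make no claim about the other poles of $Z_\fa$, and strata that are not $d$-admissible may raise the order of $-\alpha$ as a pole of $Z_\fa$ above $\kappa_d$.

\subsection{Thresholds with an auxiliary function}
Let $h\in\OO(X)$ be nonzero, and take a log resolution on which $\dv(h)$ is also supported on $\sum_iE_i$. For rational $a\ge0$ consider the mixed threshold
\begin{equation}\label{eq:threshold}
 c_h(a)=\min_{i:\,N_i>0}\frac{\nu_i+a\ord_{E_i}(h)}{N_i}.
\end{equation}
We call $E_i$ \emph{critical} for $(h,a)$ if it attains this minimum.

\begin{theorem}[Remarkable numbers from thresholds]\label{thm:witness}
Suppose that $\Delta$ is effective and that $\alpha={}^{(d)}\lct(\fa)$ is finite. One can choose $h$, $a$, and the log resolution so that every critical divisor has slope $\alpha$ and $\kappa_d$ critical divisors have a common point.
\end{theorem}

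\begin{theorem}[Bernstein--Sato roots from thresholds]\label{thm:root}
Let $\Delta$ be arbitrary, subject to \eqref{eq:standing}. Suppose that all divisors critical for $(h,a)$ have the same slope $\alpha$, and that $k$ of them have a common point. Then $(s+\alpha)^k$ divides $b_\fa(s)$.
\end{theorem}

The function $c_h$ is concave and piecewise linear, and the critical divisors have a common slope in the interior of each interval of linearity. Thus \emph{every linear piece of $c_h$, extrapolated to $a=0$, gives the negative of a root of $b_\fa$.} For a function on a smooth variety, the first piece gives the theorem of Lichtin and Koll\'ar on the log canonical threshold \cite{Lic,Kol97}. Theorem~\ref{thm:root} also recovers the roots attached in \cite{BSZ} to divisors of the log canonical model, and its proof recovers those attached to jumping numbers in \cite{ELSV}; see Remarks~\ref{rem:retained} and~\ref{rem:jumping}. The idea of varying exponents until a given divisor computes a threshold appears in work of Davis and Yang on arrangements \cite{DY}.

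\medskip
\noindent\textbf{Overview.} Section~\ref{sec:growth} proves the assertion about poles. Section~\ref{sec:witness} proves Theorem~\ref{thm:witness}. There we run the fixed-point argument of \cite[\S2]{BSZ} on a log canonical model over the blowup of $\fa$, and obtain $h$ from a log pluricanonical section.

For Theorem~\ref{thm:root} we follow \cite{BSZ} in detecting roots by an archimedean zeta integral with an antiholomorphic weight. Their proof that the residue is nonzero uses Akizuki--Nakano vanishing on a divisor with big log canonical class. A multiple pole comes from strata on which this class need not be big, and several strata may contribute at once. We use instead Lemma~\ref{lem:moments}, which is the main new ingredient. It says that the regularized moments of any square-integrable form against any rational function cannot all vanish. Its proof combines a Cauchy transform with the maximum principle for a variation of Hodge structure on a punctured line. Section~\ref{sec:leading} deduces that the zeta integral has a pole of order $k$. Section~\ref{sec:equation} shows that \eqref{eq:bernstein} can be integrated across the singularities of $(X,\Delta)$, and concludes.

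\section{Contact orders in an arithmetic progression}\label{sec:growth}

We show that ${}^{(d)}\lct(\fa)$ and $\kappa_d$ are intrinsic and give a pole. The positivity argument is that of \cite{BDPSZ}.

Let $L$ be a common multiple of the nonzero $N_i$. Apply the virtual Poincar\'e polynomial to \eqref{eq:zeta}, and evaluate it so that $\LL$ becomes a real number $q>1$. For large $q$, each nonempty $E_I^\circ$ takes a positive value $e_I$. The coefficient of $T^m$ becomes
\begin{equation}\label{eq:coefficient}
 z_m=\sum_Ie_I(q-1)^{|I|}\sum_{k\in\Z_{>0}^I,\ \sum k_iN_i=m}q^{-\sum k_i\nu_i}.
\end{equation}

\begin{lemma}\label{lem:growth}
Put $\alpha={}^{(d)}\lct(\fa)$, and let $m\equiv d\pmod L$ be large. If $\alpha=+\infty$, then $z_m=0$. Otherwise $z_m$ lies between two positive constant multiples of $m^{\kappa_d-1}q^{-\alpha m}$. Consequently $\alpha$ and $\kappa_d$ do not depend on the resolution, and for finite $\alpha$ the number $-\alpha$ is a pole of $Z_\fa(\LL^{-s})$ of order at least $\kappa_d$.
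\end{lemma}

\begin{proof}
Only $d$-admissible sets $I$ contribute to \eqref{eq:coefficient}. For such a set put $\delta_i=\nu_i-\alpha N_i$. By \eqref{eq:standing} and the definition of $\alpha$, we have $\delta_i\ge0$ for $i\in I$, with equality exactly on the subset $I_0$ of indices of slope $\alpha$. The term indexed by $k$ is $q^{-\alpha m}q^{-\sum k_i\delta_i}$.

Once the $k_i$ with $i\notin I_0$ are fixed, there are $O(m^{\kappa_d-1})$ choices for the others. Summing geometric series gives the upper bound. For the lower bound take $|I_0|=\kappa_d$. Admissibility lets us fix the $k_i$ with $i\notin I_0$ so that $d-\sum_{i\notin I_0}k_iN_i$ is divisible by $\gcd_{i\in I_0}N_i$. The number of choices for the remaining $k_i$ is then at least a positive multiple of $m^{\kappa_d-1}$.

Since $z_m$ is independent of the resolution, so are $\alpha$ and $\kappa_d$. The series $\sum_{m\equiv d}z_mT^m$ has a pole of order $\kappa_d$ at $T=q^\alpha$. It is a linear combination of the specializations of $Z_\fa(\xi T)$ with $\xi^L=1$. Hence the specialization of $Z_\fa$ has a pole of order at least $\kappa_d$ on the circle $|T|=q^\alpha$. Only denominators of slope $\alpha$ vanish on this circle, so every expression for $Z_\fa$ needs at least $\kappa_d$ of them.
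\end{proof}

\begin{remark}\label{rem:td}
Let $X$ be smooth, $\Delta=0$, and $\fa=(f)$. The top-dimension zeta function $Z_f^{\rm td}$ of \cite{BDPSZ} records the birational classes of the largest components of the contact loci. For $m\equiv d\pmod L$ these correspond to the terms of \eqref{eq:coefficient} that minimize $\sum k_i\delta_i$. By the proof above this minimum is bounded, so for large $m$ a minimizing term has $I_0\ne\varnothing$. Adding $L/N_i$ to one $k_i$ with $i\in I_0$ shows that the minimum is eventually nonincreasing, hence eventually constant. Thus the part of $Z_f^{\rm td}$ in this progression has denominator $(1-\LL^{-\alpha L}T^L)^{\kappa_d}$. By Theorem~\ref{thm:main}, every pole of $Z_f^{\rm td}$ is a root of $b_f$ of multiplicity at least its order.
\end{remark}

\begin{remark}
Remarkable numbers of functions on smooth varieties are at most one \cite{BSZ}. Those of ideals are unbounded. Indeed, let $f$ and $L$ be as above and put $\fa=(f)+(y_1,\dots,y_e)^L$ on $X\times\A^e$. If $L\nmid m$, an arc has contact $m$ with $\fa$ exactly when $\ord f=m$ and $\ord y_j>m/L$ for all $j$. Hence ${}^{(d)}\lct(\fa)={}^{(d)}\lct(f)+e/L$ when $L\nmid d$.
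\end{remark}

\section{An auxiliary function from the log canonical model}\label{sec:witness}

In this section $\Delta$ is effective, and we prove Theorem~\ref{thm:witness}. We write $A_{S,B}(E)$ for the log discrepancy of a divisor $E$ with respect to a pair $(S,B)$. An \emph{lc place} is a divisor of log discrepancy zero.

Let $\widetilde X$ be the normalized blowup of $\fa$. On any model over $\widetilde X$, let $F$ be the Cartier divisor defined by $\fa$. On a log resolution $Y$ put
\[
 B_Y=\sum_{N_i>0}E_i+\sum_{N_i=0}\max(0,1-\nu_i)E_i .
\]
For small rational $\epsilon>0$ the pair $(Y,B_Y-\epsilon F)$ is klt, and $F$ is pulled back from $\widetilde X$. By \cite[Theorem~1.2]{BCHM}, the pair $(Y,B_Y)$ therefore has a log canonical model $(S,B)$ over $\widetilde X$. The pair $(S,B)$ is lc, the pair $(S,B-\epsilon F)$ is klt, and each component of $F$ has coefficient one in $B$.

Away from the zeros of $\fa$, the divisor $K_Y+B_Y-\mu^*(K_X+\Delta)$ is effective, and it is exceptional because $\Delta\ge0$. Hence $(S,B)$ agrees with $(X,\Delta)$ there. For $\alpha\in\Q$ it follows that
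\[
 Q_\alpha:=\dv_S(\omega)+B-\alpha F=\sum_G(\nu_G-\alpha N_G)\,G,
\]
where $G$ runs over the components of $F$ on $S$. This divisor is $\Q$-Cartier and ample over $\widetilde X$. For every prime divisor $E$ over $X$,
\begin{equation}\label{eq:discrepancy}
 \nu_E-\alpha N_E=A_{S,B}(E)+\ord_E(Q_\alpha).
\end{equation}

We use two facts about fixed points from \cite[Lemmas~2.1 and~2.2]{BSZ}.
\begin{enumerate}
\item[(F1)] Let $\varphi$ be a regular function on a smooth variety whose divisor has simple normal crossing support and multiplicities dividing $L$. Let $\zeta$ be a primitive $L$-th root of unity, acting on the normalized cover $t^L=\varphi$. A zero of $\varphi$ has a lift fixed by $\zeta^d$ if and only if the gcd of the multiplicities at that point divides $d$.
\item[(F2)] Let an automorphism of finite order fix a point near which a variety has rational singularities. Then every proper equivariant birational model has a fixed point above it.
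\end{enumerate}

\begin{lemma}\label{lem:minimal}
Let $W$ be a log resolution dominating $S$, and let $x\in S$ be the image of a $d$-admissible point of $W$. Every component of $F$ through $x$ has slope at least ${}^{(d)}\lct(\fa)$.
\end{lemma}

\begin{proof}
Replace $S$ by an affine neighborhood of $x$ on which $F=\dv(\varphi)$ and all components of $F$ contain $x$. Let $G$ be a component of least slope $\alpha'$. Then $Q_{\alpha'}\ge0$. For small $\epsilon>0$ the pair $(S,B-\epsilon Q_{\alpha'})$ is lc with effective boundary, and $G$ is one of its lc places. All its lc places $E$ satisfy $A_{S,B}(E)=\ord_E(Q_{\alpha'})=0$. They lie over $F$ and have slope $\alpha'$ by \eqref{eq:discrepancy}.

\emph{A dlt model.}
Take a $\Q$-factorial crepant dlt modification $(T_1,\Gamma_1)$ of this pair \cite[Theorem~10.4]{Fuj}. For small $\eta>0$, run the minimal model program over $S$ for the klt pair $(T_1,\Gamma_1-\eta\lfloor\Gamma_1\rfloor)$ \cite{BCHM}. It ends with a $\Q$-factorial crepant model $(T_2,\Gamma_2)$ on which $-\lfloor\Gamma_2\rfloor$ is nef over $S$. The divisor $\lfloor\Gamma_2\rfloor$ contains the strict transform of $G$, so it meets the fiber over $x$. By \cite[Lemma~3.39(2)]{KM} it contains that fiber.

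Let $(T,\Gamma)$ be a $\Q$-factorial crepant dlt modification of $(T_2,\Gamma_2)$, and put $C=\lfloor\Gamma\rfloor$. Then $C$ contains the fiber of $T$ over $x$, all its components have slope $\alpha'$, and $(T,C)$ is dlt. The crepant pullback of $(S,B)$ is $(T,C+H)$ with $H\ge0$. Every component of $F$ on $T$ has coefficient one in $C+H$.

\emph{The cyclic cover.}
Choose a log resolution $W_1\to T$ of $(T,C+H)$ that is an isomorphism over the simple normal crossings locus \cite[Theorem~10.45]{Kol13}. Let $L$ be divisible by all multiplicities of $F$ on $W$ and $W_1$. A prime on a model will denote its normalized cover $t^L=\varphi$. By (F1), there is a $\zeta^d$-fixed point of $S'$ above $x$.

The covers ramify only along $F$, where the boundaries have coefficient one. So the crepant pullback of $(S,B-\epsilon F)$ to $S'$ has effective boundary once $\epsilon$ is small. It is klt, and hence $S'$ has rational singularities \cite[Proposition~5.20 and Theorem~5.22]{KM}. By (F2) there is a fixed point $x'\in T'$ above $x$. It lies on the reduced inverse image $C'$ of $C$.

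\emph{A minimal center.}
The crepant pullback of $(T,C+H)$ is an lc pair $(T',C'+H')$. Here $H'$ is a positive combination of the pullbacks of the components of $H$, so it is effective and $\Q$-Cartier. Thus $(T',C')$ is lc. Its minimal lc center $D$ through $x'$ is unique, hence invariant, and it has rational singularities near $x'$; see \cite[Theorem~9.1]{Fuj} and \cite[Theorem~7.2]{FG}.

Since $(T',C'+H')$ is lc, $D$ is not contained in $\Supp H'$. Off $\Supp H$ the map $(T',C')\to(T,C)$ is crepant. Therefore the image of $D$ is an lc center of the dlt pair $(T,C)$, and its generic point lies in the simple normal crossings locus of $(T,C+H)$. It follows that $D$ has a strict transform in $W_1'$, which contains a fixed point by (F2). By (F1), the image of this point in $W_1$ is $d$-admissible. It lies on the strict transform of a component of $C$, which has slope $\alpha'$.

Finally, $W_1$ is an open subset of a log resolution of $X$: take a projective closure over the original $S$ and resolve outside $W_1$. Lemma~\ref{lem:growth} allows us to compute the threshold on this resolution, and gives ${}^{(d)}\lct(\fa)\le\alpha'$.
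\end{proof}

\begin{lemma}\label{lem:function}
Let $E_1,\dots,E_k$ be lc places of $(S,B)$ on a log resolution $W$ dominating $S$. Suppose that some component $P$ of $E_1\cap\dots\cap E_k$ has image in $S$ not contained in $\Supp Q_\alpha$. Then there are $h$, $a$, and a log resolution on which all critical divisors have slope $\alpha$ and $k$ of them have a common point.
\end{lemma}

\begin{proof}
The divisor $-F$ is ample on $\widetilde X$, since $X$ is affine. For a large integer $e$, the divisor $Q_\alpha-eF$ is therefore ample on $S$, and $eF-Q_\alpha$ is effective. For large divisible $m$, choose a member
\[
 \Lambda=\dv_S(h)+m(Q_\alpha-eF)
\]
of $|m(Q_\alpha-eF)|$ that contains $\Supp Q_\alpha$ but not the image of $P$. Then $\dv_S(h)\ge0$, so $h\in\OO(X)$. Put $a=1/m$. By \eqref{eq:discrepancy}, every divisor $E$ satisfies
\[
 \nu_E+a\ord_E(h)-(\alpha+e)N_E=A_{S,B}(E)+a\ord_E(\Lambda)\ge0 .
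\]
Equality holds for $E_1,\dots,E_k$, so $c_h(a)=\alpha+e$. If equality holds for $E$, then $E$ is an lc place whose center is not contained in $\Lambda$. Hence $\ord_E(Q_\alpha)=0$, and $E$ has slope $\alpha$ by \eqref{eq:discrepancy}. Near the generic point of $P$, the divisor of $h$ is supported on $E_1+\dots+E_k$. We can therefore resolve $\dv(h)$ without changing $W$ at that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Put $k=\kappa_d$. On a log resolution $W$ dominating $S$, choose a $d$-admissible point lying on divisors $E_1,\dots,E_k$ of slope $\alpha$. Let $x$ be its image in $S$, and let $P$ be the component of $E_1\cap\dots\cap E_k$ through it. By Lemma~\ref{lem:minimal}, $Q_\alpha$ is effective near $x$. For $i\le k$, the two terms on the right of \eqref{eq:discrepancy} are then nonnegative with sum zero. Thus $E_i$ is an lc place and $\ord_{E_i}(Q_\alpha)=0$.

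The pullback of $Q_\alpha$ is supported on the normal crossings divisor of $W$, so its support does not contain $P$. As $Q_\alpha$ is effective near $x$, the image of $P$ is not contained in $\Supp Q_\alpha$. Now apply Lemma~\ref{lem:function}.
\end{proof}

\begin{remark}\label{rem:retained}
Lemma~\ref{lem:function} applies with $k=1$ to any component of $F$ on $S$, taking for $\alpha$ its slope. Together with Theorem~\ref{thm:root}, this extends the roots of $b_f$ found in \cite[Theorem~1.3]{BSZ} to the present setting.
\end{remark}

\section{Moments of a square-integrable form}\label{sec:moments}

We write $dA$ for Lebesgue measure on $\C$, and $|\sigma|^2$ for the positive density of a multivalued form $\sigma$. All meromorphic continuations below come from the following classical calculation, which is proved in this form in \cite[Lemma~3.1]{BSZ}.

\begin{lemma}\label{lem:local}
Let $x_1,\dots,x_n$ be coordinates on a polydisc, and let $p_i,q_i\in\mathbb R$ satisfy $p_i-q_i\in\Z$ for $1\le i\le e$. The distribution
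\[
 \phi\longmapsto\int\phi\,\prod_{i\le e}|x_i|^{2v_i}x_i^{p_i}\bar x_i^{\,q_i}\frac{dA(x_i)}{|x_i|^2}\prod_{i>e}dA(x_i)
\]
extends meromorphically to $(v_1,\dots,v_e)\in\C^e$. Its poles are at most simple, and lie on the hyperplanes $v_i+\max(p_i,q_i)\in\Z_{\le0}$. If $p_i=q_i=0$, its residue at $v_i=0$ is $\pi$ times the corresponding distribution on $\{x_i=0\}$.
\end{lemma}

We call $p_i$ and $q_i$ the \emph{holomorphic} and \emph{antiholomorphic exponents} along $x_i=0$. There is no pole at $v_i=0$ as soon as one of them is positive. Since the statement concerns distributions, the test function may depend smoothly or holomorphically on parameters.

\begin{lemma}[Nonvanishing of moments]\label{lem:moments}
Let $P$ be a nonempty smooth projective variety of pure dimension $p\ge0$, possibly disconnected. Let $u$ be a rational function and $\sigma$ a multivalued form on $P$, both nonzero on every component, with $\int_P|\sigma|^2<\infty$. Fix $a>0$. For an integer $j>2a$, continue
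\[
 M_j(z)=\int_P|u|^{2(z-a)}\,\bar u^{\,j}\,|\sigma|^2
\]
meromorphically from a strip around the line $\Re z=a-j/2$. Then $M_j$ is holomorphic at $0$, and $M_j(0)\ne0$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Convergence in a strip and meromorphic continuation follow from Lemma~\ref{lem:local} on a resolution. The integral depends only on the finite measure $\lambda=u_*|\sigma|^2$ on $\C^*$. The components on which $u$ is constant give finitely many atoms of $\lambda$. If there are no other components, the assertion follows from the Vandermonde determinant. We assume from now on that $u$ is nonconstant on some component.

\emph{The variation of Hodge structure.}
Extract a root, resolve, and rescale $\sigma$ on each component so that $\lambda$ is unchanged. We may then assume that $\sigma$ is single-valued, hence regular by square integrability. We may also assume that $u$ is a morphism to $\mathbb P^1$, whose fibers have normal crossing support on the components where it is nonconstant. Let $C\subset\C^*$ be the complement of the critical values and the atoms. Over $C$, the primitive cohomology of the fibers in degree $p-1$ is a polarized variation of Hodge structure $\mathbb H$.

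Write $\sigma=v\wedge du/u$. Then $v$ is a nonzero holomorphic section of the top Hodge bundle $F^{p-1}$. Normalize the flat Hermitian form $\langle\ ,\ \rangle$, linear in its first argument, so that
\[
 \lambda=\langle v,v\rangle\,\frac{dA(u)}{|u|^2}\qquad\text{on }C.
\]
Let $\VV\subset\mathbb H$ be the smallest complex local subsystem such that $v$ is a section of $\mathcal V=\VV\otimes\OO_C$. By the identity theorem, $\VV$ is spanned by the values of $v$ on any small disc, in a flat trivialization.

By \cite[Proposition~1.13]{Del}, we have $\mathbb H=\bigoplus_i\VV_i\otimes A_i$. Here the $\VV_i$ are polarizable complex variations on pairwise nonisomorphic irreducible local systems, and the $A_i$ are complex Hodge structures. Since $v$ lies in the top Hodge bundle, $\VV=\bigoplus_i\VV_i\otimes A_i'$ with $A_i'$ contained in the highest Hodge summand of $A_i$. Thus $\VV$ is a subvariation, and the flat form is nondegenerate on it. In particular,
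\begin{equation}\label{eq:cyclic}
 \text{a local flat section $e$ of $\mathcal V$ with $\langle e,v\rangle\equiv0$ is zero.}
\end{equation}

Let $y$ be a local coordinate at a point of $\mathbb P^1\setminus C$. For some $\epsilon>0$, the Hodge norm satisfies
\begin{equation}\label{eq:decay}
 \bigl\|\sigma/(dy/y)\bigr\|=O(|y|^\epsilon).
\end{equation}
Indeed, in a chart with $y=\prod x_i^{n_i}$, the form $\sigma$ is $\prod x_i$ times a logarithmic form. The factor $\prod x_i$ is bounded by a positive power of $|y|$, and the logarithmic volume of the fiber is bounded by a power of $|\log|y||$. On a sector, the Hodge norm of a section and the size of its coefficients in a flat frame agree up to powers of $|\log|y||$, by \cite[Theorem~6.6]{Sch}.

\emph{A formula for the continuation.}
Put $\theta=u\partial_u$, acting on $\mathcal V$ through the connection. Choose $R$ so that $C$ contains $\{R/2<|u|<\infty\}$. On this region and for $\Re z\le a$, define
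\[
 \tau_z(u)=-\int_1^\infty t^{z-a}\,v(tu)\,\frac{dt}t,
\]
using parallel transport along the ray. By \eqref{eq:decay}, this is a single-valued holomorphic section of $\mathcal V$ whose norm tends to zero as $u\to\infty$. Integration by parts gives $(\theta+z-a)\tau_z=v$. Hence
\[
 \theta\bigl(|u|^{2(z-a)}\bar u^{\,j}\langle\tau_z,v\rangle\bigr)=|u|^{2(z-a)}\bar u^{\,j}\langle v,v\rangle .
\]
For $\Re z=a-j/2$, Stokes' formula on $|u|\ge R$ now gives
\begin{equation}\label{eq:continuation}
 M_j(z)=\int_{|u|\le R}|u|^{2(z-a)}\bar u^{\,j}\,d\lambda
 -\frac12\int_{|u|=R}|u|^{2(z-a)}\bar u^{\,j}\langle\tau_z,v\rangle\,d\vartheta,
\end{equation}
where $\vartheta=\arg u$. The right side is continuous on the strip $a-j/2\le\Re z\le a$ and holomorphic in its interior, which contains $0$. So it computes $M_j(0)$. Put $\tau=\tau_0$, so that
\begin{equation}\label{eq:ode}
 (\theta-a)\tau=v .
\end{equation}

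\emph{The Cauchy transform.}
Suppose that $M_j(0)=0$ for all $j\ge j_0$, where $j_0>2a$. We claim that $\tau$ extends to a single-valued section on $C$. By \eqref{eq:continuation}, the finite complex measure
\[
 \lambda'=\bar u^{\,j_0}|u|^{-2a}\Bigl(\mathbf 1_{|u|\le R}\,\lambda-\tfrac12\langle\tau,v\rangle\,d\vartheta|_{|u|=R}\Bigr)
\]
annihilates $\bar u^{\,l}$ for all $l\ge0$. Let $G$ be its convolution with $1/(\pi\bar u)$. Then $\partial_uG=\lambda'$, and expanding the kernel shows that $G=0$ on $|u|>R$.

Near the circle $|u|=R$, the function $\mathbf 1_{|u|<R}\,\bar u^{\,j_0-1}|u|^{-2a}\langle\tau,v\rangle$ also has $\partial_u$-derivative $\lambda'$. Its difference with $G$ is antiholomorphic near the circle and zero outside it. Therefore
\begin{equation}\label{eq:cauchy}
 G=\bar u^{\,j_0-1}|u|^{-2a}\langle\tau,v\rangle
\end{equation}
on $R/2<|u|<R$.

On the connected open set $C\cap\{|u|<R\}$, the density of $\lambda'$ is real analytic, and hence so is $G$. Continue $\tau$ along paths in this set as a solution of \eqref{eq:ode}. By analytic continuation, every branch satisfies \eqref{eq:cauchy}. Two branches differ by $u^ae$ with $e$ flat, so $\langle e,v\rangle\equiv0$. By \eqref{eq:cyclic} we get $e=0$, which proves the claim.

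\emph{The maximum principle.}
In a flat frame on a sector, $u^{-a}\tau$ is a primitive of $u^{-a}v\,du/u$. At a puncture in $\C^*$, its coefficients are bounded by \eqref{eq:decay}, so $\|\tau\|$ grows at most like a power of $|\log|y||$. At $u=0$ its coefficients are $O(|u|^{\epsilon'-a})$ for some $0<\epsilon'<a$, so $\|\tau\|\to0$. We already know that $\|\tau\|\to0$ at infinity.

Since $v\ne0$, we have $\tau\ne0$. Let $i$ be the largest index such that $\tau$ is a section of $F^i$, and let $[\tau]$ be its image in $F^i/F^{i+1}$. As $v\in F^{p-1}\subset F^i$, equation \eqref{eq:ode} gives $\theta\tau\in F^i$. Thus $[\tau]$ is a nonzero holomorphic section in the kernel of the Higgs field. By Griffiths' curvature formula \cite[Theorem~5.2]{Gri}, the function $\log\|[\tau]\|$ is subharmonic on $C$. It is bounded above by $o(|\log|y||)$ at the punctures in $\C^*$, so it extends subharmonically to $\C^*$. It tends to $-\infty$ at $0$ and at $\infty$. The maximum principle forces $[\tau]=0$, a contradiction.
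\end{proof}

\begin{remark}
The Cauchy transform is used here as in the duality proof of Runge's theorem. The last step is an instance of the negativity of kernels of Kodaira--Spencer maps \cite{Zuo}. Its use was suggested by the argument of Popa and Schnell on zeros of one-forms \cite{PS}.
\end{remark}

\section{The leading coefficient of a zeta integral}\label{sec:leading}

Assume the hypotheses of Theorem~\ref{thm:root}, and take $k$ to be the largest number of critical divisors with a common point. If $a=0$, replace $(h,a)$ by $(1,1)$. Thus $a>0$. Put $c=c_h(a)$.

Choose generators $f_1,\dots,f_r$ of $\fa$ that are general linear combinations of a fixed generating set, with $r>\max(c,|\alpha|)$. By Bertini's theorem,
\[
 \dv_Y(f_l)=\sum_iN_iE_i+H_l,
\]
where each $H_l$ is smooth or empty and $\bar E=\sum_iE_i+\sum_lH_l$ has simple normal crossings. Put $f=f_1\cdots f_r$. After replacing $(h,a)$ by $(h^m,a/m)$ for a suitable $m$, we may assume that $e=(c-\alpha)/(ar)$ is an integer. Define
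\[
 u=h/f^e,\qquad \rho=f^{-\alpha/r}\omega,\qquad \sigma=u^a\rho=h^af^{-c/r}\omega .
\]
For a prime divisor $G$ over $X$, put
\[
 \delta_G=1+\ord_G(\rho),\qquad \ell_G=\ord_G(u),\qquad n_G=\ord_G(f)/r .
\]
By \eqref{eq:standing} and the regularity of $h$,
\begin{equation}\label{eq:horizontal}
 \delta_G>0\quad\text{and}\quad\ell_G\ge0\qquad\text{whenever }n_G=0 .
\end{equation}
The number $\delta_G+a\ell_G=1+\ord_G(\sigma)$ equals $\nu_i+a\ord_{E_i}(h)-cN_i$ for $G=E_i$, and it equals $1-c/r$ on $H_l$. So it is zero for critical $G$ and positive for all other components of $\bar E$. Critical divisors have slope $\alpha$, hence $\delta_G=0$. For $j>2a$ and $G\subset\bar E$ we conclude that
\begin{equation}\label{eq:exponents}
 \begin{aligned}
 &\delta_G=\ell_G=0&&\text{if $G$ is critical},\\
 &\max(\delta_G,\delta_G+j\ell_G)\ge\delta_G+a\ell_G>0&&\text{otherwise}.
 \end{aligned}
\end{equation}

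\begin{lemma}\label{lem:pole}
There are an integer $j>2a$ and a function $\phi\in C_c^\infty(\C^N)$ such that the meromorphic continuation of
\[
 J(w;\phi)=\int_X|f|^{2w/r}\,\bar u^{\,j}\,\phi\,|\rho|^2,\qquad\Re w\gg0,
\]
has a pole of order $k$ at $w=0$.
\end{lemma}

\begin{proof}
For $j>2a$, insert a second parameter:
\[
 J_j(w,z;\phi)=\int_Y|f|^{2w/r}|u|^{2z}\,\bar u^{\,j}\,\phi\,|\rho|^2 .
\]
This converges on the convex domain where $\delta_G+n_G\Re w+\ell_G(\Re z+j/2)>0$ for all $G\subset\bar E$. By \eqref{eq:horizontal}, the domain contains the points with $z=0$ and $\Re w\gg0$. By \eqref{eq:exponents}, it contains those with $\Re z=a-j/2$ and $\Re w>0$.

In normal crossing charts we apply Lemma~\ref{lem:local}, with exponents $(\delta_G,\delta_G+j\ell_G)$ and parameters $v_G=n_Gw+\ell_Gz$. By \eqref{eq:exponents}, no polar line of a noncritical divisor passes through $(0,0)$. At most $k$ critical divisors meet a small chart, and each contributes at most a simple pole along $w=0$. Hence $w^kJ_j$ is holomorphic at $(0,0)$. Its restriction to $w=0$ is a meromorphic function $\Lambda_j(z;\phi)$, and
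\[
 \Lambda_j(0;\phi)=\lim_{w\to0}w^kJ_j(w,0;\phi).
\]
It remains to make this number nonzero.

Let $P$ run over the components of the intersections of $k$ critical divisors. Along these divisors $\sigma$ has logarithmic poles and $u$ has order zero. So $\sigma$ has an iterated residue $\sigma_P$, which is a nonzero multivalued form on $P$, and $u$ restricts to a nonzero rational function on $P$. No further critical divisor meets $P$, so $\sigma_P$ is locally square-integrable by \eqref{eq:exponents}. For $\Re z=a-j/2$, the residue formula of Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:leading}
 \Lambda_j(z;\phi)=\sum_P\gamma_P\int_P|u|^{2(z-a)}\bar u^{\,j}\,\phi\,|\sigma_P|^2,
 \qquad\gamma_P=\prod_{G\supset P}\frac\pi{n_G}>0,
\end{equation}
and these integrals converge absolutely.

Among the subvarieties $\mu(P)\subset X$, choose one of largest dimension and call it $\Sigma$. Work near a general point $x_0\in\Sigma$. There $\Sigma$ is smooth, and only those $P$ with $\mu(P)=\Sigma$ occur. By generic smoothness, each such $P$ and all its intersections with other components of $\bar E$ are smooth over $\Sigma$. Choose a volume form $\eta$ on $\Sigma$ near $x_0$, and write $\sigma_P=\sigma_{P,x}\wedge\eta$. The fibers $P_x$ are smooth and projective of dimension $n-k-\dim\Sigma$, and $\sigma_{P,x}$ is square-integrable. For $\phi$ supported near $x_0$, Fubini's theorem turns \eqref{eq:leading} into
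\begin{equation}\label{eq:fubini}
 \Lambda_j(z;\phi)=\int_\Sigma\phi(x)\,M_j(x,z)\,|\eta|^2,\qquad
 M_j(x,z)=\sum_P\gamma_P\int_{P_x}|u|^{2(z-a)}\bar u^{\,j}|\sigma_{P,x}|^2 .
\end{equation}
Apply Lemma~\ref{lem:local} in coordinates relative to $\Sigma$. It shows that $M_j(x,z)$ is smooth in $x$ and meromorphic in $z$, with poles in a fixed discrete set. This set avoids $0$ by \eqref{eq:exponents}. Hence the first identity in \eqref{eq:fubini} continues to $z=0$.

Now apply Lemma~\ref{lem:moments} to the disjoint union of the $P_{x_0}$, with the forms $\gamma_P^{1/2}\sigma_{P,x_0}$. It gives $j$ with $M_j(x_0,0)\ne0$. If $\phi\ge0$ is positive at $x_0$ and has small support, then $\Lambda_j(0;\phi)\ne0$.
\end{proof}

\section{The functional equation across the singular locus}\label{sec:equation}

Keep the notation of Section~\ref{sec:leading}, and fix $j$ as in Lemma~\ref{lem:pole}. We may compute $b_\fa$ with the generators $f_1,\dots,f_r$ chosen there, by the argument of \cite{BMS}. Indeed, suppose a generator $f_{r+1}=\sum_lg_lf_l$ is added. The substitution $t_{r+1}\mapsto t_{r+1}-\sum_lg_lt_l$ preserves the Euler operator and the grading by $|\beta|-|\gamma|$, so we may take $f_{r+1}=0$. In that case $\varpi\,t_{r+1}=0$, and taking the part of \eqref{eq:bernstein} free of $\partial_{t_{r+1}}$ shows that the polynomial is unchanged.

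Fix a relation \eqref{eq:bernstein} for these generators, and put $s_0=(w-\alpha)/r$. For each of its terms define
\[
 p_\gamma(w)=\prod_{l=1}^rs_0(s_0-1)\cdots(s_0-\gamma_l+1),\qquad
 J^{\beta,\gamma}(w;\phi)=\int_X\prod_{l=1}^rf_l^{\beta_l-\gamma_l}\,|f|^{2w/r}\,\bar u^{\,j}\,\phi\,|\rho|^2 .
\]
By \eqref{eq:horizontal}, these integrals converge absolutely for $\Re w\gg0$. They continue meromorphically by Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:equation}
For every $\phi\in C_c^\infty(\C^N)$,
\begin{equation}\label{eq:functional}
 b_\fa(w-\alpha)\,J(w;\phi)=\sum_{|\beta|>|\gamma|}p_\gamma(w)\,J^{\beta,\gamma}(w;P_{\beta,\gamma}\phi).
\end{equation}
\end{lemma}

\begin{proof}
Choose a polynomial $g$ on $\A^N$ such that $X\setminus\{g=0\}$ is a nonempty subset of $X^\circ$ on which $f$ and $h$ are invertible. Let $Y_1\to Y$ be a log resolution on which $\dv(g)$ and the total transform of $\bar E$ together have simple normal crossing support. It is enough to prove \eqref{eq:functional} for large real $w$. Fix such a $w$, and let $\Phi(\phi)$ be the difference of the two sides. Then $\Phi$ is a distribution of finite order on $\C^N$.

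\emph{Away from $g=0$.}
Let $R$ be an operator with $\varpi R=0$. By the definition of the direct image, the form $(R\psi)|_{X^\circ}\,\omega$ is locally $\partial$ of an $(n-1,0)$-form obtained from $\psi$ by a holomorphic differential operator. By Stokes' formula, its wedge product with an antiholomorphic $n$-form has integral zero, for every smooth $\psi$ whose support meets the graph of $X^\circ$ in a small compact set.

Apply this to \eqref{eq:bernstein}, with $\psi=\phi\,(t_1\cdots t_r)^{s_0}$ and the conjugate of the form $u^jf^{s_0}\omega$, using local branches. By a partition of unity, $\Phi(\phi)=0$ whenever $\Supp\phi$ avoids $\{g=0\}$.

\emph{Across $g=0$.}
The distribution $\Phi$ has finite order and is supported on $\{g=0\}$. Hence $\Phi(|g|^{2y}\phi)=0$ for every $\phi$ when $\Re y\gg0$. For a holomorphic differential operator $P$ of order at most $m$, the Leibniz rule gives
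\[
 P(|g|^{2y}\phi)=|g|^{2y}\bigl(P\phi+y\,g^{-m}\phi_y\bigr),
\]
where $\phi_y$ is a polynomial in $y$ with coefficients in $C_c^\infty(\C^N)$. We obtain an identity $\Phi_1(y)+y\,\Phi_2(y)=0$. Here $\Phi_1(y)$ is obtained from $\Phi(\phi)$ by inserting $|g|^{2y}$ in each integral. The function $\Phi_2(y)$ is a combination of the integrals $J^{\beta,\gamma}$ with $|g|^{2y}g^{-m}$ inserted.

On $Y_1$, all these integrals have the same antiholomorphic exponent along a boundary component $G$, namely
\[
 \delta_G+n_Gw+j\ell_G .
\]
Indeed, the factors $g^{-m}$ and $f_l^{\beta_l-\gamma_l}$ change only the holomorphic exponent. This number is positive: for $n_G>0$ because $w$ is large, and for $n_G=0$ by \eqref{eq:horizontal}. By Lemma~\ref{lem:local}, both $\Phi_1$ and $\Phi_2$ continue holomorphically to a neighborhood of $\Re y\ge0$. Setting $y=0$ gives $\Phi(\phi)=\Phi_1(0)=0$.
\end{proof}

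\begin{proof}[Proof of Theorem~\ref{thm:root}]
We check that each term on the right of \eqref{eq:functional} is holomorphic at $w=0$, using Lemma~\ref{lem:local} on $Y$.

Along $E_i$, the holomorphic exponent of $J^{\beta,\gamma}$ exceeds that of $J$ by $(|\beta|-|\gamma|)N_i$. This is nonnegative, and it is positive when $E_i$ is critical. By \eqref{eq:exponents}, no $E_i$ contributes a pole at $w=0$.

Along $H_l$, the holomorphic exponent at $w=0$ is $1-\alpha/r+\beta_l-\gamma_l$. If $\alpha\ne0$, this is not an integer because $r>|\alpha|$, so there is no pole. If $\alpha=0$, a pole can occur only when $\gamma_l\ge1$. Since $H_l$ is smooth, it contributes at most a simple pole in each chart. That pole is cancelled by the factor $s_0=w/r$ in the $l$-th factor of $p_\gamma$.

Thus $b_\fa(w-\alpha)J(w;\phi)$ is holomorphic at $w=0$ for every $\phi$. By Lemma~\ref{lem:pole}, $w^k$ divides $b_\fa(w-\alpha)$.
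\end{proof}

\begin{remark}\label{rem:jumping}
Let $X$ be smooth, $\Delta=0$, $\fa$ principal, and $0\ne g_0\in\OO(X)$. Suppose the hypotheses of Theorem~\ref{thm:root} hold for the form $g_0\omega$, with slope $\alpha\le1$. Then $(s+\alpha)^k$ also divides the Bernstein--Sato polynomial defined by $\omega$ itself. To see this, apply the relation for $\omega$ to the test function $g_0\phi$, and keep $\bar g_0$ in the antiholomorphic factor. The holomorphic exponents on the right of \eqref{eq:functional} are then at least $\nu_i+(1-\alpha)N_i>0$, with $\nu_i$ computed for $\omega$. For $a=0$ this recovers the theorem of \cite{ELSV} that jumping numbers in $(0,1]$ give roots.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about the pole is part of Lemma~\ref{lem:growth}. Theorem~\ref{thm:witness} provides a pair $(h,a)$ to which Theorem~\ref{thm:root} applies with $k=\kappa_d$.
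\end{proof}

\begin{thebibliography}{BDPSZ}
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Bla]{Bla} G. Blanco, \emph{Topological roots of the Bernstein--Sato polynomial of plane curves}, arXiv:2406.09034.
\bibitem[BDPSZ]{BDPSZ} N. Budur, E. de Lorenzo Poza, Q. Shi, H. Zuo, \emph{A remarkable subset of poles of the motivic zeta function}, arXiv:2602.13508.
\bibitem[BMS]{BMS} N. Budur, M. Musta\c t\u a, M. Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. 142 (2006).
\bibitem[BSZ]{BSZ} N. Budur, Q. Shi, H. Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.
\bibitem[DY]{DY} D. Davis, R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.
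\bibitem[Del]{Del} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987.
\bibitem[Dir]{Dir} B. Dirks, \emph{Multiplier modules, $V$-filtrations and Bernstein--Sato polynomials on singular ambient varieties}, arXiv:2510.25995.
\bibitem[DP]{DP} B. Dirks, M. Perlman, \emph{Microlocal Bernstein--Sato polynomials on singular ambient varieties}, arXiv:2607.06376.
\bibitem[ELSV]{ELSV} L. Ein, R. Lazarsfeld, K. Smith, D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. 123 (2004).
\bibitem[Fuj]{Fuj} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).
\bibitem[FG]{FG} O. Fujino, Y. Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012).
\bibitem[Gri]{Gri} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970).
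\bibitem[Kol97]{Kol97} J. Koll\'ar, \emph{Singularities of pairs}, in Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Amer. Math. Soc., 1997.
\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[Lic]{Lic} B. Lichtin, \emph{Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function}, Ark. Mat. 27 (1989).
\bibitem[Loe]{Loe} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. 110 (1988).
\bibitem[PS]{PS} M. Popa, C. Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. 179 (2014).
\bibitem[Sch]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem[Vey]{Vey} W. Veys, \emph{Zeta functions and ``Kontsevich invariants'' on singular varieties}, Canad. J. Math. 53 (2001).
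\bibitem[Zuo]{Zuo} K. Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000).
\end{thebibliography}

\end{document}
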